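\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\pq}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\Real}{Re}
\DeclareRobustCommand{\Sone}{\genfrac[]{0pt}{}}
\DeclareRobustCommand{\Stwo}{\genfrac\{\}{0pt}{}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\title{A Hardy--Ramanujan Formula for Parabolic Double Cosets\\in Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Browning proved that the number $p_n$ of parabolic double cosets in $S_n$ is asymptotic to $Kn!/(\log2)^{2n}$.
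We show that this is the first term of an explicit expansion indexed by the products $(\log2+2\pi\I k)(\log2+2\pi\I l)$.
A finite part of the expansion gives $p_n$ with error at most $\sqrt{n!/(\log16)^n}\,e^{o(n)}$, and this bound is attained for almost every rounding of the truncation points.
Taking polar parts turns the expansion into an exact convergent series.
We also find all singularities of the exponential generating function of $p_n$, and deduce that $p_n$ is not P-recursive.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $(W,S)$ be a Coxeter system, and write $W_I$ for the subgroup generated by $I\subseteq S$.
The sets $W_IwW_J$, where $w\in W$ and $I,J\subseteq S$, are the parabolic double cosets of $W$.
When $I$ and $J$ are fixed, they can be counted by character theory, and Schwob \cite{schwob} gives recent formulas of this kind.
When $I$ and $J$ vary, one set may occur many times.
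We write $p_n$ for the number of distinct parabolic double cosets in the symmetric group $S_n$.

Billey, Konvalinka, Petersen, Slofstra, and Tenner \cite{billey} began the study of $p_n$ and conjectured its rate of growth.
Browning \cite{browning} found a formula for $p_n$ in terms of weak orders and used it to prove their conjecture:
\begin{equation}
\label{eq:browning}
p_n\sim K\frac{n!}{(\log2)^{2n}},\qquad K=\frac{e^{-(\log2)^2/2}}{4(\log2)^2}.
\end{equation}
He also conjectured the form of a correction of relative order $1/n$.
We know of no published estimate that is more precise than (\ref{eq:browning}).

This paper goes past all corrections in powers of $1/n$, and past all exponentially small corrections as well.
Our results play the role for $p_n$ that the formulas of Hardy and Ramanujan \cite{hardy} and of Rademacher \cite{rademacher} play for the partition function.
To state them, put
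\[\lambda=\log2,\qquad\rho_k=\lambda+2\pi\I k\quad(k\in\mathbb Z),\]
and
\begin{equation}
\label{eq:Pi}
\Pi(x;a,b)=\frac{(1-x)^{-ab}}{(1+ay)^{b+1}(1+by)^{a+1}},\qquad\text{where }y=\frac{x^2}{2(1-x)}.
\end{equation}
The function $\Phi(x;s,t)=e^{-st/x}\,\Pi(x;s/x,t/x)$ is holomorphic at $x=0$.
We define $c_d(s,t)$ by the identity of formal power series
\begin{equation}
\label{eq:cd}
\sum_{d\geq0}c_d(s,t)x^d=\sum_{r\geq0}\frac{(-x)^r}{r!}\,\partial_s^r\partial_t^r\Phi(x;s,t).
\end{equation}
Each $c_d$ is $e^{-st/2}$ times a symmetric polynomial with rational coefficients.
For example,
\[c_0=e^{-st/2},\qquad c_1=e^{-st/2}\pq{\frac12-\frac{s+t}{2}-\frac{11st}{12}+\frac{st(s+t)}{8}}.\]
The terms of our expansion are the values at $(s,t)=(\rho_k,\rho_l)$ of
\[A_{n,m}(s,t)=\frac{m!\,c_{n-m}(s,t)}{(st)^{m+1}}\qquad(0\leq m\leq n).\]
In particular, the right side of (\ref{eq:browning}) is $\frac14A_{n,n}(\rho_0,\rho_0)$.

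\begin{definition}
A \textit{cutoff} is a family $\mu=(\mu_{k,l})_{k,l\in\mathbb Z}$ of nonnegative integers that depends only on the unordered pair $\{\abs k,\abs l\}$ and tends to infinity with $\abs k+\abs l$.
Its \textit{error} is
\[E_n(\mu)=p_n-\frac14\sum_{k,l\in\mathbb Z}\ \sum_{\mu_{k,l}\leq m\leq n}A_{n,m}(\rho_k,\rho_l).\]
\end{definition}

We prove three theorems.
The first is a formula for $p_n$ with a square-root error term.
\begin{theorem}
\label{thm:main}
Let $\mu$ be a cutoff such that every $\mu_{k,l}$ is within $1$ of $\abs{\rho_k\rho_l}^2/\log4$.
Then
\[\abs{E_n(\mu)}\leq\sqrt{\frac{n!}{(\log16)^n}}\;e^{O(n^{19/20})}.\]
\end{theorem}
Only $O(\sqrt n\log n)$ pairs $(k,l)$ contribute to this formula, and its error is $o(\sqrt{p_n})$.
The second theorem shows that both the square root and the constant $\log16$ are best possible, in the sense that no cutoff does better after a random perturbation by $0$ or $1$.
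\begin{theorem}
\label{thm:optimal}
Let $\mu$ be any cutoff.
Form $\mu'$ by adding $0$ or $1$ to each value of $\mu$, using an independent fair coin for each unordered pair $\{\abs k,\abs l\}$.
Then almost surely
\[\limsup_{n\to\infty}\pq{\frac{\abs{E_n(\mu')}}{\sqrt{n!}}}^{1/n}\geq\frac{1}{\sqrt{\log16}}.\]
In particular, equality holds for almost every way of rounding the numbers $\abs{\rho_k\rho_l}^2/\log4$ up or down.
\end{theorem}
The third theorem removes the error by modifying the terms.
Let $A_n=\sum_{m=0}^nA_{n,m}$, and let $A_n^-$ be the part of the Laurent expansion of $A_n(s,t)$ in which the exponents of $s$ and $t$ are both at most $-2$.
This is a polynomial in $1/s$ and $1/t$.
Let $f_j$ denote the Fubini numbers.
\begin{theorem}
\label{thm:exact}
For every $n\geq1$,
\[p_n=\frac14\sum_{k,l\in\mathbb Z}A_n^-(\rho_k,\rho_l)+2\sum_{j=1}^{\lfloor n/2\rfloor}\pq{-\frac12}^j\binom{n-j-1}{j-1}f_j,\]
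and the series converges absolutely.
For fixed $k$ and $l$, there is a constant $C$ such that
\[A_n^-(\rho_k,\rho_l)=A_n(\rho_k,\rho_l)+O\big(C^n\sqrt{n!}\big)\sim\frac{n!\,e^{-\rho_k\rho_l/2}}{(\rho_k\rho_l)^{n+1}}.\]
\end{theorem}
Along the way, we show that the singularities of $\sum p_n\zeta^n/n!$ are exactly the points $\rho_k\rho_l$, so that $p_n$ satisfies no linear recurrence with polynomial coefficients (section 4.5).
Both conjectures in \cite[Section 5]{browning} also follow (sections 4.4 and 6.2).

The proofs rest on two ideas.
The first is that $\sum p_nx^n$ is the average of the elementary function $\Pi(x;a,b)$ with weights $2^{-a-b-2}$.
Cameron, Prellberg, and Stark \cite{cameron} used these weights to find the leading asymptotics of incidence matrices.
Here they lead to an exact expression for $p_n$ as a double residue at the origin.
Expanding the two contours picks up the poles $(\rho_k,\rho_l)$.

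The second idea is that $\Phi$ has a branch point near $x=-2/t$, which makes $c_d(\lambda,t)$ grow like $(\abs t/2)^d$ in the relevant range.
This limits how far the contours can usefully be moved, and it explains the constants $\log4$ and $\log16$.
The same branch point gives the lower bound, by an adaptation of the proof of Ostrowski's overconvergence theorem (see \cite[Chapter 11]{remmert}).
The general devices of expanding in the factorials $(n-d)!$ and of stopping near the least term are standard, and we refer to \cite{borinsky} and \cite{olver} for them.

\section{Background}
This section collects the results that we take from \cite{browning}, together with some classical facts about the Fubini numbers.
Throughout the paper, $C$ denotes a constant that may change from line to line, and $0^0=1$.

A \textit{weak order} on a finite set is an ordered partition of that set into nonempty blocks.
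Let $q_n$ be the number of pairs of weak orders on $\{1,\ldots,n\}$ in which no block of either weak order contains two consecutive blocks of the other.
We set $p_0=q_0=1$.
\begin{theorem}[{\cite[Sections 3.2, 3.3, 3.5, 3.7, and 4.1]{browning}}]
\label{thm:browning}
We have
\[p_n=\frac1{n!}\sum_{m=0}^n\Sone{n}{m}q_m\qquad\text{and}\qquad q_n=\sum_{r=0}^n\sum_{i,j\geq0}\binom nrh_{n-r,i+j}\frac{f_{r+i+j,i}\,f_{r+i+j,j}}{i!\,j!}.\]
Here $\Sone nm$ is an unsigned Stirling number of the first kind, $h_{n,j}/(-2)^j$ is the number of weak orders on $\{1,\ldots,n\}$ with $j$ blocks, all of even size, and the numbers $f_{n,j}$ are given by
\[\sum_{r\geq0}f_{r+j,j}\frac{s^r}{r!}=\frac{j!}{(2-e^s)^{j+1}}.\]
\end{theorem}
The Fubini number $f_m=f_{m,0}$ counts all weak orders on $\{1,\ldots,m\}$.
Thus
\[F(s):=\frac1{2-e^s}=\sum_{m\geq0}f_m\frac{s^m}{m!}\qquad\text{and}\qquad f_m=\sum_{a\geq0}\frac{a^m}{2^{a+1}}.\]
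The poles of $F$ are the points $\rho_k$, and each is simple with residue $-1/2$.

Call a radius $r>0$ \textit{admissible} if it is at distance at least $1$ from every $\abs{\rho_k}$.
Every closed interval of length $2$ in $(0,\infty)$ contains an admissible radius, and $F$ is bounded on the union of the corresponding circles.
If $g$ is entire, $m\geq0$, and $r$ is admissible, then the residue theorem gives
\begin{equation}
\label{eq:residue}
[s^m]\,g(s)F(s)=\frac12\sum_{\abs{\rho_k}<r}\frac{g(\rho_k)}{\rho_k^{m+1}}+\frac1{2\pi\I}\oint_{\abs s=r}\frac{g(s)F(s)}{s^{m+1}}\,ds.
\end{equation}
Taking $g=1$ and letting $r\to\infty$ recovers the classical series
\begin{equation}
\label{eq:fubini}
f_m=\frac{m!}{2}\sum_{k\in\mathbb Z}\frac1{\rho_k^{m+1}}\qquad(m\geq1).
\end{equation}

\section{Exact Formulas for \texorpdfstring{$p_n$}{pn}}
\subsection{A Generating Function}
Write $\Pi(x;a,b)=\sum_n\Pi_n(a,b)x^n$, so that each $\Pi_n$ is a polynomial.
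Let $L$ be the linear functional on polynomials in $a$ and $b$ given by
\[L(g)=\sum_{a,b\geq0}\frac{g(a,b)}{2^{a+b+2}},\qquad\text{or equivalently}\qquad L(a^ib^j)=f_if_j.\]
\begin{proposition}
\label{prop:gf}
For all $n\geq0$, we have $p_n=L(\Pi_n)$.
\end{proposition}
\begin{proof}
We work with formal power series in $x$, and put $u=-\log(1-x)$.
Since $u^m/m!=\sum_n\Sone nmx^n/n!$, the first formula of Theorem \ref{thm:browning} says that
\begin{equation}
\label{eq:pq}
\sum_{n\geq0}p_nx^n=\sum_{m\geq0}q_m\frac{u^m}{m!}.
\end{equation}
We have $\cosh u-1=y$, so $\sum_nh_{n,j}u^n/n!=(-2y)^j$.
The second formula of Theorem \ref{thm:browning} now gives
\[\sum_{n\geq0}p_nx^n=\sum_{r,i,j\geq0}(-2y)^{i+j}\,\frac{u^r}{r!}\,\frac{f_{r+i+j,i}\,f_{r+i+j,j}}{i!\,j!}.\]
Expanding $(2-e^s)^{-i-1}$ in powers of $e^s$ shows that $f_{r+i,i}/i!=2^{-i}\sum_a2^{-a-1}\binom{a+i}{i}a^r$.
Therefore
\[\frac{f_{r+i+j,i}\,f_{r+i+j,j}}{i!\,j!}=2^{-i-j}L\pq{\binom{a+i}{i}\binom{b+j}{j}a^{r+j}b^{r+i}}.\]
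It follows that $\sum p_nx^n$ is obtained by applying $L$ to each coefficient of
\[\sum_{r\geq0}\frac{(abu)^r}{r!}\sum_{i\geq0}\binom{a+i}{i}(-by)^i\sum_{j\geq0}\binom{b+j}{j}(-ay)^j=\Pi(x;a,b).\qedhere\]
\end{proof}
\begin{example}
We have $\Pi_1=ab$ and $\Pi_2=\frac12(a^2b^2-ab-a-b)$.
Since $f_0=f_1=1$ and $f_2=3$, this gives $p_1=1$ and $p_2=\frac12(9-3)=3$.
\end{example}

\subsection{The Polar Part of \texorpdfstring{$A_n$}{An}}
From (\ref{eq:Pi}), we obtain
\begin{equation}
\label{eq:logPhi}
\log\Phi(x;s,t)=st\,v-\pq{\frac sx+1}\log(1+t\eta)-\pq{\frac tx+1}\log(1+s\eta),
\end{equation}
where
\[v=\frac{-\log(1-x)-x}{x^2}=\frac12+\frac x3+\cdots\qquad\text{and}\qquad\eta=\frac{x}{2(1-x)}.\]
This is holomorphic in the region where $\abs x$, $\abs{s\eta}$, and $\abs{t\eta}$ are less than $1$.
Its Taylor coefficients in $x$ are symmetric polynomials in $\mathbb Q[s,t]$, and
\[\log\Phi=-\frac{st}2+\pq{\frac{st(s+t)}8-\frac{2st}3-\frac{s+t}2}x+\cdots.\]
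This justifies the description of $c_d$ in the introduction, and it gives the stated values of $c_0$ and $c_1$.

The next proposition says that the polar part of $A_n$ is the double Laplace transform of $\Pi_n$.
\begin{proposition}
\label{prop:polar}
For all $n,i,j\geq0$, we have
\[[s^{-i-1}t^{-j-1}]\,A_n(s,t)=i!\,j!\,[a^ib^j]\,\Pi_n(a,b).\]
\end{proposition}
\begin{proof}
By symmetry, $\Pi(x;a,b)=e^{abx}\Phi(x;bx,ax)$.
We use this identity and (\ref{eq:cd}) to define $\Pi_n$ and $A_n$ for an arbitrary power series $\Phi$.
Both sides of the proposition are then linear in $\Phi$, and they involve only finitely many of its coefficients.
So we may assume that $\Phi=x^ws^\alpha t^\beta$.

Put $N=n-w-\alpha-\beta$.
Then $\Pi_n=a^{N+\beta}b^{N+\alpha}/N!$ if $N\geq0$, and $\Pi_n=0$ otherwise.
On the other side,
\[A_n=\frac1{s^{N+\beta+1}t^{N+\alpha+1}}\sum_{0\leq r\leq N+\alpha+\beta}(-1)^rr!\binom\alpha r\binom\beta r(N+\alpha+\beta-r)!.\]
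Both sides of the proposition vanish unless $i=N+\beta$ and $j=N+\alpha$.
In that case $N+\alpha$ and $N+\beta$ are nonnegative, so the range of summation includes every $r\leq\min(\alpha,\beta)$.
The sum is then
\[(N+\alpha)!\,\beta!\sum_{r=0}^{\beta}(-1)^r\binom\alpha r\binom{N+\alpha+\beta-r}{\beta-r}=(N+\alpha)!\,\beta!\,[z^\beta]\frac{(1-z)^\alpha}{(1-z)^{N+\alpha+1}}.\]
If $N\geq0$, this equals $(N+\alpha)!\,(N+\beta)!/N!$, as required.
If $N<0$, then $(1-z)^{-N-1}$ is a polynomial of degree less than $\beta$, and the sum vanishes.
\end{proof}
\begin{corollary}
\label{cor:diagonal}
For all $n\geq0$, we have
\[p_n=\sum_{m=0}^nm!\,[s^mt^m]\,c_{n-m}(s,t)F(s)F(t).\]
\end{corollary}
\begin{proof}
The right side is $[s^{-1}t^{-1}]\,A_n(s,t)F(s)F(t)$.
This equals $L(\Pi_n)$ by Proposition \ref{prop:polar}, and so it equals $p_n$ by Proposition \ref{prop:gf}.
\end{proof}

\subsection{The Convergent Series}
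\begin{proof}[Proof of the formula in Theorem \ref{thm:exact}]
We apply $L$ to $\Pi_n$ one monomial at a time.
By (\ref{eq:fubini}) and Proposition \ref{prop:polar}, the monomials $a^ib^j$ with $i,j\geq1$ contribute $\frac14\sum_{k,l}A_n^-(\rho_k,\rho_l)$.
This is a finite linear combination of absolutely convergent series.

The monomials that do not involve $b$ come from $\Pi(x;a,0)=1/(1+ay)$.
For $n\geq1$, they do not include a constant term, and they contribute
\[[x^n]\sum_{j\geq1}f_j(-y)^j=\sum_{j=1}^{\lfloor n/2\rfloor}\pq{-\frac12}^j\binom{n-j-1}{j-1}f_j.\]
The monomials that do not involve $a$ contribute the same amount.
\end{proof}
The estimate in Theorem \ref{thm:exact} is proved in section 4.4.

\section{Asymptotics}
\subsection{Growth of \texorpdfstring{$c_d$}{cd}}
All of our upper bounds on $c_d$ come from one application of Cauchy's inequality.
\begin{lemma}
\label{lem:cauchy}
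Let $0<\kappa\leq\frac12$, let $0<\varepsilon<1$, and let $\sigma,\tau>0$.
Suppose that
\[\sigma\tau\geq\kappa d\qquad\text{and}\qquad\max(\abs s+\sigma,\abs t+\tau)\,\frac{\kappa}{2(1-\kappa)}\leq1-\varepsilon.\]
Then
\[\abs{c_d(s,t)}\leq(d+1)\kappa^{-d}M,\qquad\text{where }M=\exp\pq{\frac3\varepsilon\big((\abs s+\sigma)(\abs t+\tau)+1\big)}.\]
\end{lemma}
\begin{proof}
Consider the polydisc with center $(0,s,t)$ and radii $(\kappa,\sigma,\tau)$.
On it we have $\abs v\leq1$ and $\abs{\eta/x}\leq1$.
Also, $\abs{\log(1+z)}\leq\abs z/\varepsilon$ for $\abs z\leq1-\varepsilon$.
So (\ref{eq:logPhi}) shows that $\abs\Phi\leq M$ on the polydisc.
Cauchy's inequality gives
\[\abs{c_d(s,t)}\leq\sum_{r=0}^d\frac1{r!}\abs{[x^{d-r}]\,\partial_s^r\partial_t^r\Phi}\leq\kappa^{-d}M\sum_{r=0}^dr!\pq{\frac{\kappa}{\sigma\tau}}^r.\]
Each term of the last sum is at most $1$, because $r!\leq d^r$.
\end{proof}
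\begin{corollary}
\label{cor:compact}
For each $R\geq1$, there is a constant $C$ such that $\abs{c_d(s,t)}\leq C^{d+1}d^{d/3}$ whenever $\abs s,\abs t\leq R$ and $d\geq0$.
\end{corollary}
\begin{proof}
For $d\geq1$, apply Lemma \ref{lem:cauchy} with $\sigma=\tau=d^{1/3}$, $\kappa=1/(2R+2d^{1/3})$, and $\varepsilon=1/2$.
\end{proof}
\begin{corollary}
\label{cor:uniform}
Let $n$ be large, let $0\leq d\leq n$, and let $n^{2/5}\leq Y\leq n^{3/5}$.
If $\min(\abs s,\abs t)\leq n^{3/10}$ and $\max(\abs s,\abs t)\leq Y$, then
\[\abs{c_d(s,t)}\leq(Y/2)^d\,e^{O(n^{19/20})},\]
with an absolute implied constant.
\end{corollary}
\begin{proof}
By symmetry, we may assume that $\abs s\leq n^{3/10}$.
Take
\[\varepsilon=n^{-1/20},\qquad\kappa=\frac{2(1-3\varepsilon)}{Y},\qquad\sigma=\frac{2n}{\varepsilon Y^2},\qquad\tau=\varepsilon Y.\]
Then $\sigma\tau=2n/Y\geq\kappa d$.
Since $\sigma\leq2n^{1/4}$, we have $\abs s+\sigma\leq3n^{3/10}\leq Y$.
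Since $\kappa\leq\varepsilon$, we have
\[(Y+\tau)\frac{\kappa}{2(1-\kappa)}=\frac{(1+\varepsilon)(1-3\varepsilon)}{1-\kappa}\leq\frac{1-2\varepsilon}{1-\varepsilon}\leq1-\varepsilon.\]
So Lemma \ref{lem:cauchy} applies.
Here $\log M=O(n^{1/20+3/10+3/5})=O(n^{19/20})$ and $\kappa^{-d}=(Y/2)^de^{O(\varepsilon n)}$.
\end{proof}

\subsection{Moving the Contours}
We need a two-variable version of (\ref{eq:residue}) in which the poles are ordered by $\abs{\rho_k\rho_l}$.
\begin{lemma}
\label{lem:contour}
Let $g$ be entire on $\mathbb C^2$, let $m\geq0$, and let $X\geq1$.
Let $\Omega\subseteq\mathbb Z^2$ contain every pair $(k,l)$ with $\abs{\rho_k\rho_l}<X$ and no pair with $\abs{\rho_k\rho_l}>X+1$.
Let $M$ be the maximum of $\abs g$ on the set where
\[\min(\abs s,\abs t)\leq\sqrt X+3\qquad\text{and}\qquad\max(\abs s,\abs t)\leq X/\lambda+4.\]
Then, with an absolute implied constant,
\[[s^mt^m]\,g(s,t)F(s)F(t)=\frac14\sum_{(k,l)\in\Omega}\frac{g(\rho_k,\rho_l)}{(\rho_k\rho_l)^{m+1}}+O(MX^{1-m}).\]
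\end{lemma}
\begin{proof}
Let $r_1$ and $r_2$ be the least admissible radii with $r_1\geq\sqrt{X+1}$ and $r_2\geq(X+1)/\lambda$.
Then $r_1\leq r_2$, $r_1\leq\sqrt X+3$, and $r_2\leq X/\lambda+4$.
Apply (\ref{eq:residue}) with radius $r_1$ in each variable.
This produces a double sum, a double integral, and $O(\sqrt X)$ mixed terms, in which one variable is a pole and the other runs over a circle.

The double integral is $O(Mr_1^{-2m})=O(MX^{-m})$.
In each mixed term, we enlarge the circle to radius $r_2$ and collect the residues.
The integral that remains contributes $O(M(\lambda r_2)^{-m})=O(MX^{-m})$, because every pole has modulus at least $\lambda$.

We have now collected the term $\frac14g(\rho_k,\rho_l)(\rho_k\rho_l)^{-m-1}$ exactly once for each pair with
\[\min(\abs{\rho_k},\abs{\rho_l})<r_1\qquad\text{and}\qquad\max(\abs{\rho_k},\abs{\rho_l})<r_2.\]
There are $O(X^{3/2})$ such pairs, and they include all of $\Omega$.
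Each of those outside $\Omega$ has $\abs{\rho_k\rho_l}\geq X$, and so contributes at most $MX^{-m-1}$.
\end{proof}

\subsection{The Square-Root Error Term}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega_m=\{(k,l):\mu_{k,l}\leq m\}$.
By Corollary \ref{cor:diagonal}, we have $E_n(\mu)=\sum_{m=0}^nm!\,R_m$, where
\[R_m=[s^mt^m]\,c_{n-m}(s,t)F(s)F(t)-\frac14\sum_{(k,l)\in\Omega_m}\frac{c_{n-m}(\rho_k,\rho_l)}{(\rho_k\rho_l)^{m+1}}.\]
For $m\leq1$, Corollary \ref{cor:compact} and Cauchy's inequality give $R_m=O(C^nn^{n/3})$, which is negligible.

Now let $2\leq m\leq n$, and put $X=\sqrt{2\lambda(m-1)}>1$.
Since $\log4=2\lambda$, the set $\Omega_m$ contains every pair with $\abs{\rho_k\rho_l}\leq X$.
Every pair in $\Omega_m$ satisfies $\abs{\rho_k\rho_l}^2\leq X^2+4\lambda\leq(X+1)^2$.
Thus Lemma \ref{lem:contour} applies with $g=c_{n-m}$.
To bound $M$, put
\[z=\max(m,n^{4/5})\qquad\text{and}\qquad Y=\sqrt{2z/\lambda}+4.\]
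For large $n$, we have $n^{2/5}\leq Y\leq n^{3/5}$, $X/\lambda+4\leq Y$, and $\sqrt X+3\leq n^{3/10}$.
Corollary \ref{cor:uniform} therefore gives
\[M\leq\pq{\frac{z}{2\lambda}}^{(n-m)/2}e^{O(n^{19/20})}.\]
By Stirling's formula,
\[m!\,X^{1-m}\leq n^{O(1)}e^{-m}\pq{\frac m{2\lambda}}^{m/2}\leq e^{-z}\pq{\frac z{2\lambda}}^{m/2}e^{O(n^{4/5})}.\]
The function $z^{n/2}e^{-z}$ is largest at $z=n/2$, so
\[m!\abs{R_m}\leq e^{-z}\pq{\frac z{2\lambda}}^{n/2}e^{O(n^{19/20})}\leq\pq{\frac{n}{4\lambda e}}^{n/2}e^{O(n^{19/20})}.\]
Summing over $m$ completes the proof, because $(n/e)^n\leq n!$ and $4\lambda=\log16$.
\end{proof}

\subsection{Exponentially Small Terms}
If we keep only finitely many pairs $(k,l)$, then there is no need to truncate $A_n$.
\begin{theorem}
\label{thm:fixed}
For each fixed $X\geq1$,
\begin{equation}
\label{eq:fixedX}
p_n=\frac14\sum_{\abs{\rho_k\rho_l}<X}A_n(\rho_k,\rho_l)+O\pq{\frac{n!}{X^n}}.
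\end{equation}
For fixed nonzero $s$ and $t$, and fixed $D\geq1$,
\begin{equation}
\label{eq:sector}
A_n(s,t)=\frac{n!}{(st)^{n+1}}\pq{\sum_{d=0}^{D-1}\frac{c_d(s,t)\,(st)^d}{n(n-1)\cdots(n-d+1)}+O(n^{-D})}.
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:contour} to each term of Corollary \ref{cor:diagonal}, with the same $X$ for every $m=n-d$.
By Corollary \ref{cor:compact}, the total error is at most
\[\sum_{d=0}^n(n-d)!\,X^{d-n}C^{d+1}d^{d/3}\leq\frac{n!}{X^n}\sum_{d\geq0}\frac{C^{d+1}X^dd^{d/3}}{d!},\]
and the last series converges.
This proves (\ref{eq:fixedX}).
The terms of $A_n$ with $d\geq D$ are bounded in the same way, using $(n-d)!\leq(n-D)!/(d-D)!$.
This proves (\ref{eq:sector}).
\end{proof}
The three smallest values of $\abs{\rho_k\rho_l}$ are about $0.480$, $4.382$, and $8.724$.
Taking $X=5$ identifies the first exponentially small correction, which oscillates.
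\begin{corollary}
We have
\[p_n=\frac14A_n(\lambda,\lambda)+\frac{e^{-\lambda^2/2}\,n!}{\abs{\lambda\rho_1}^{n+1}}\Big(\cos\big((n+1)\arg\rho_1+\pi\lambda\big)+O(1/n)\Big).\]
\end{corollary}
\begin{example}
Taking $D=2$ in (\ref{eq:sector}) gives
\[\frac{p_n\lambda^{2n}}{n!}=K-\frac cn+O\pq{\frac1{n^2}},\qquad c=K\lambda^2\pq{\lambda+\frac{11\lambda^2}{12}-\frac{\lambda^3}4-\frac12}\approx0.1082.\]
This is the conjecture in \cite[Section 5.1]{browning}, where the computed values of $p_n$ suggest $c\approx e^{-2.23}\approx0.108$.
\end{example}
\begin{proof}[Proof of the estimate in Theorem \ref{thm:exact}]
Fix $s=\rho_k$ and $t=\rho_l$, and let $n$ be large.
The difference $A_n-A_n^-$ comes from the monomials $s^\alpha t^\beta$ in the Taylor series of $c_{n-m}$ for which $\alpha\geq m$ or $\beta\geq m$.
Apply Cauchy's inequality with radii $(\sqrt n,2\abs t)$, and use Corollary \ref{cor:uniform} with $Y=\sqrt n$.
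This shows that the terms with $\alpha\geq m$ have absolute values summing to at most $C^nn^{-m/2}n^{(n-m)/2}$.
The same holds for the terms with $\beta\geq m$.
Since $m!\leq n^m$, we obtain $A_n-A_n^-=O(C^nn^{n/2})=O(C^n\sqrt{n!})$.
The asymptotic equivalence now follows from (\ref{eq:sector}).
\end{proof}

\subsection{The Exponential Generating Function}
By Corollary \ref{cor:compact}, the functions
\[H_{k,l}(z)=\sum_{d\geq1}c_d(\rho_k,\rho_l)\frac{z^{d-1}}{(d-1)!}\]
are entire.
\begin{theorem}
\label{thm:egf}
For each $X\geq1$, the function
\[\sum_{n\geq0}p_n\frac{\zeta^n}{n!}-\frac14\sum_{\abs{\rho_k\rho_l}<X}\pq{\frac{e^{-\rho_k\rho_l/2}}{\rho_k\rho_l-\zeta}-H_{k,l}(\zeta-\rho_k\rho_l)\log\pq{1-\frac{\zeta}{\rho_k\rho_l}}}\]
extends holomorphically to the disc $\abs\zeta<X$.
Thus $\sum p_n\zeta^n/n!$ continues analytically along every path that avoids the points $\rho_k\rho_l$, and each of these points is a singularity.
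\end{theorem}
\begin{proof}
Put $\omega=\rho_k\rho_l$.
For $d\geq1$, we have
\[\frac{m!\,\zeta^{m+d}}{(m+d)!}=\int_0^\zeta\frac{(\zeta-z)^{d-1}}{(d-1)!}z^m\,dz.\]
So for $\abs\zeta<\abs\omega$,
\[\sum_{n\geq0}A_n(\rho_k,\rho_l)\frac{\zeta^n}{n!}=\frac{e^{-\omega/2}}{\omega-\zeta}+\int_0^\zeta\frac{H_{k,l}(\zeta-z)}{\omega-z}\,dz.\]
Replacing $H_{k,l}(\zeta-z)$ by $H_{k,l}(\zeta-\omega)$ changes the integral by an entire function of $\zeta$.
The first statement now follows from (\ref{eq:fixedX}).
Pairs with the same product $\omega$ contribute the same nonzero polar term, so no singularity cancels.
\end{proof}
\begin{corollary}
The sequence $\{p_n\}$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{corollary}
\begin{proof}
Otherwise, $\sum p_n\zeta^n/n!$ would satisfy a nontrivial linear differential equation with polynomial coefficients \cite{stanley}.
Its continuations could then be singular at only finitely many points.
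\end{proof}

\section{Optimality of the Error Term}
To prove Theorem \ref{thm:optimal}, we show that some of the coefficients $c_d(\lambda,\rho_l)$ are as large as Corollary \ref{cor:uniform} allows.
In this section, $l\to+\infty$ and $T=\abs{\rho_l}$.

\subsection{Continuation Past the Branch Point}
We rescale by putting $x=2\I\xi/T$.
Since $\rho_l=\I T+O(1)$, for bounded $\xi$ we have
\[1+\rho_l\eta=1-\xi+O(1/T)\qquad\text{and}\qquad1+\rho_{-l}\eta=1+\xi+O(1/T).\]
Let $U_+$ be the half-plane $\Real\xi>-1$ with the ray $\{1+re^{-\pi\I/3}:r\geq0\}$ removed, and let $U_-$ be its complex conjugate.
Both domains contain the open unit disc and the interval $(1,\infty)$.
The functions $\log(1-\xi)$ and $\log(1+\xi)$ extend from the disc to each domain.
The two extensions of $\log(1+\xi)$ agree, whereas
\begin{equation}
\label{eq:branch}
\log(1-\xi)=\log(\xi-1)\mp\pi\I\qquad\text{for }\xi>1\text{ in }U_\pm.
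\end{equation}

Let $U$ be either domain, and let $\mathcal K\subset U$ be compact.
For some $\varepsilon>0$ and all large $l$, formula (\ref{eq:logPhi}) defines $\log\Phi$ as a holomorphic function for
\begin{equation}
\label{eq:region}
\xi\text{ near }\mathcal K,\qquad\abs{s-\lambda}\leq\varepsilon T,\qquad\abs{t-\rho_l}\leq\varepsilon T.
\end{equation}
Here we take the principal branch of $\log(1+s\eta)$, and the branch of $\log(1+t\eta)$ that is close to $\log(1-\xi)$.
The same holds with $\rho_{-l}$ and $\log(1+\xi)$ in place of $\rho_l$ and $\log(1-\xi)$.

Fix $\beta>0$, and define
\[\Phi_l(\xi)=\Phi(x;\lambda,\rho_l),\qquad G_l(\xi)=\sum_{0\leq r\leq\beta T^2}\frac{(-x)^r}{r!}\,\partial_s^r\partial_t^r\Phi(x;\lambda,\rho_l).\]
Define $\Phi_{-l}$ and $G_{-l}$ in the same way from $\rho_{-l}$.
By (\ref{eq:cd}), the coefficient of $\xi^d$ in $G_l$ is $(2\I/T)^dc_d(\lambda,\rho_l)$ for $d\leq\beta T^2$.
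\begin{lemma}
\label{lem:continuation}
Uniformly on compact subsets of $U$, we have
\[\log\Phi_l=\frac{\I\lambda T}{2\xi}\log(1-\xi)+O(1),\qquad\log\Phi_{-l}=O(T),\qquad\frac{G_l}{\Phi_l}=O(1),\qquad\frac{G_{-l}}{\Phi_{-l}}=O(1).\]
\end{lemma}
\begin{proof}
By the maximum principle, we may assume that the compact set avoids $0$.
Then $\abs x$ has order $1/T$.
At $(s,t)=(\lambda,\rho_{\pm l})$, the first term of (\ref{eq:logPhi}) is $st/2+O(1)$ and the third is $-st/2+O(1)$.
The second is $-(\lambda/x)\log(1\mp\xi)+O(1)$.
This proves the first two estimates.

Differentiating (\ref{eq:logPhi}) shows that $\partial_s\log\Phi=O(T)$ throughout the region (\ref{eq:region}), and that $\partial_t\log\Phi=O(1)$ on the part of this region where $s=\lambda$.
Consequently, if $\abs{s-\lambda}\leq\sigma$ and $\abs{t-\rho_l}\leq\tau$, where $\sigma,\tau\leq\varepsilon T$, then
\[\abs{\Phi(x;s,t)}\leq\abs{\Phi_l(\xi)}\,e^{C(T\sigma+\tau)}.\]
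For $1\leq r\leq\beta T^2$, take $\sigma=\varepsilon r/(\beta T)$ and $\tau=\min(r,\varepsilon T)$.
By Cauchy's inequality, the $r$th term of $G_l/\Phi_l$ has absolute value at most
\[r!\abs x^r(\sigma\tau)^{-r}e^{C(T\sigma+\tau)}\leq\pq{\frac{C'}{\min(r,\varepsilon T)}}^r\]
for a constant $C'$.
The sum of these bounds over $r\geq1$ is $O(1)$.
The proof for $G_{-l}/\Phi_{-l}$ is the same.
\end{proof}

\subsection{A Lower Bound for \texorpdfstring{$c_d$}{cd}}
We will use the two-constants theorem \cite[Section 4.3]{ransford}.
It states that if $h$ is holomorphic near the closure of a bounded domain, with $\abs h\leq M_1$ on a boundary arc and $\abs h\leq M_2$ on the rest of the boundary, then
\[\log\abs h\leq\varpi\log M_1+(1-\varpi)\log M_2\]
in the domain, where $\varpi$ is the harmonic measure of the arc.
\begin{proposition}
\label{prop:lower}
Fix $0<\alpha<\beta$ and $\delta>0$.
If $l$ is large enough, then for every real $\theta$ there is an integer $d\in[\alpha T^2,\beta T^2]$ such that
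\[\abs{\Real\pq{e^{\I\theta}c_d(\lambda,\rho_l)}}\geq(T/2)^de^{-\delta T^2}.\]
\end{proposition}
\begin{proof}
Suppose that this fails along a sequence of pairs $(l,\theta)$ with $l\to\infty$.
We will show that $G_l$ then has almost no jump across the interval $(1,\infty)$ near $1$, contrary to Lemma \ref{lem:continuation}.

Let $g=e^{\I\theta}G_l+e^{-\I\theta}G_{-l}=\sum_dg_d\xi^d$, and let $g^+$ and $g^-$ be its continuations in $U_+$ and $U_-$.
Put $N=\lceil\alpha T^2\rceil$ and $N'=\lfloor\beta T^2\rfloor$.
Since $c_d(\lambda,\rho_{-l})$ is the complex conjugate of $c_d(\lambda,\rho_l)$, our assumption gives
\[\abs{g_d}\leq2e^{-\delta T^2}\qquad(N\leq d\leq N').\]
By Lemma \ref{lem:continuation}, we have $\abs{g^\pm}\leq e^{O(T)}$ on compact sets.
Hence $\abs{g_d}\leq e^{O(T)}R^{-d}$ for each fixed $R<1$ and all $d$.
Define
\[Q=\sum_{d<N}g_d\xi^d\qquad\text{and}\qquad h^\pm=\frac{g^\pm-Q}{\xi^N}.\]
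The functions $h^\pm$ are holomorphic at $0$, and they have the following two properties.
\begin{enumerate}
\item We have $\abs{h^\pm}\leq e^{o(T^2)}$ on each compact subset of $U_\pm$.
Indeed, the bounds above give $\abs{h^\pm}\leq e^{O(T)}R^{-N}$ where $\abs\xi\geq R$.
The maximum principle extends this to $\abs\xi\leq R$, and $R$ may be taken arbitrarily close to $1$.
\item There is a constant $\delta_1>0$ such that $\abs{h^\pm}\leq e^{-\delta_1T^2}$ on $\abs\xi\leq3/4$ for large $l$.
Indeed, on this disc we have
\[\abs{h^\pm}\leq\sum_{d\geq N}\abs{g_d}\pq{\frac34}^{d-N}\leq8e^{-\delta T^2}+e^{O(T)}R^{-N'}\pq{\frac34}^{N'-N},\]
and we may fix $R$ close enough to $1$ that $R^{-\beta}(3/4)^{\beta-\alpha}<1$.
\end{enumerate}

Consider the sector and boundary arc
\[V_+=\left\{1+re^{\I\phi}:0<r<\tfrac12,\ -\tfrac\pi4<\phi<\tfrac{5\pi}4\right\},\qquad\Gamma_+=\left\{1+\tfrac12e^{\I\phi}:\abs{\phi-\pi}\leq\tfrac1{10}\right\},\]
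together with their conjugates $V_-$ and $\Gamma_-$.
Except for the vertex $1$, the closure of $V_\pm$ lies in $U_\pm$.
The arc $\Gamma_\pm$ lies in the disc $\abs\xi\leq3/4$.
Let $\varpi_\pm$ be the harmonic measure of $\Gamma_\pm$ in $V_\pm$.
Remove a small disc about $1$ from $V_\pm$, and apply the two-constants theorem using properties 1 and 2.
Letting $l\to\infty$ and then shrinking the disc gives
\begin{equation}
\label{eq:twoconstants}
\log\abs{h^\pm(\xi)}\leq-\delta_1\varpi_\pm(\xi)T^2+o(T^2),
\end{equation}
uniformly on compact subsets of $V_\pm$.

The map $\xi\mapsto(\xi-1)^{2/3}$ takes $V_\pm$ to a half-disc, and it takes $(1,\frac32)$ to a radius that is transverse to the diameter.
In this coordinate, $\varpi_\pm$ is a positive harmonic function that vanishes on the diameter.
By Hopf's lemma, there is a constant $c>0$ such that $\varpi_\pm(\xi)\geq c(\xi-1)^{2/3}$ for real $\xi>1$ close to $1$.
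We can therefore fix a closed interval $\mathcal J\subset(1,\frac32)$ of positive length on which $\alpha\log\xi<\frac12\delta_1\varpi_\pm(\xi)$.
By (\ref{eq:twoconstants}), both of the functions $g^\pm-Q=\xi^Nh^\pm$ tend to $0$ on $\mathcal J$.
Thus $g^+-g^-\to0$ on $\mathcal J$.

The two continuations of $G_{-l}$ agree on $\mathcal J$.
So the continuations $G_l^+$ and $G_l^-$ of $G_l$ satisfy $G_l^+-G_l^-\to0$ on $\mathcal J$.
On the other hand, Lemma \ref{lem:continuation} and (\ref{eq:branch}) show that the continuations of $\Phi_l$ satisfy
\[\log\abs{\Phi_l^\pm(\xi)}=\pm\frac{\pi\lambda T}{2\xi}+O(1)\qquad(\xi\in\mathcal J).\]
It follows that $G_l^-\to0$ on $\mathcal J$, hence that $G_l^+\to0$ on $\mathcal J$, and hence that $G_l^+/\Phi_l^+\to0$ on $\mathcal J$.
These quotients are uniformly bounded on compact subsets of $U_+$, so Vitali's theorem shows that they tend to $0$ throughout $U_+$.
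This is a contradiction, because they all equal $1$ at $\xi=0$.
\end{proof}

\subsection{Random Cutoffs}
\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Fix $0<\delta<1/3$.
For large $l$, put
\[m=\mu_{0,l},\qquad\nu=\lambda T^2,\qquad\nu'=\max(\nu,m).\]
The coin for $\{0,l\}$ governs the four pairs $(0,\pm l)$ and $(\pm l,0)$.
For $n\geq m$, turning this coin over changes $E_n(\mu')$ by $\pm\Delta_n$, where $\Delta_n=\Real A_{n,m}(\lambda,\rho_l)$.
We first find a value of $n$ for which $\Delta_n$ is large.

The interval $[\nu'-m+\delta\nu,\ \nu'-m+3\delta\nu]$ contains one of the intervals $[j\delta\nu,(j+1)\delta\nu]$ with $1\leq j\leq1/\delta+2$.
Apply Proposition \ref{prop:lower} to each interval in this finite list.
For all large $l$, we obtain an integer $d$ such that $n=m+d$ lies in $[\nu',(1+3\delta)\nu']$ and
\[\abs{\Delta_n}\geq\frac{m!\,(T/2)^d}{(\lambda T)^{m+1}}\,e^{-\delta\nu}\geq\frac{e^{-\delta\nu}}{\lambda T}\pq{\frac{2m}{e\nu}}^m\pq{\frac{\nu}{4\lambda}}^{n/2}.\]
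Since $\nu\leq n\leq(1+3\delta)\nu'$ and $\lambda T\leq\sqrt n$, for large $l$ this implies
\[\abs{\Delta_n}\geq\pq{\frac{n}{4\lambda e}}^{n/2}e^{-3\delta n}B,\qquad\text{where }B=\pq{\frac{2m}{e\nu}}^m\pq{\frac{e\nu}{\nu'}}^{n/2}.\]
We claim that $B\geq1$.
If $m\leq\nu$, then $(2m/(e\nu))^m\geq e^{-\nu/2}$, so $B\geq e^{(n-\nu)/2}\geq1$.
If $m>\nu$, then $m\leq n\leq2m$, so
\[B=\pq{\frac m\nu}^{m-n/2}\pq{\frac2e}^me^{n/2}\geq\pq{\frac2{\sqrt e}}^m\geq1.\]

Write $n_l$ for this value of $n$.
It does not depend on the coins, and $n_l\to\infty$.
Whatever the other coins show, at least one side of the coin for $\{0,l\}$ gives $\abs{E_{n_l}(\mu')}\geq\abs{\Delta_{n_l}}/2$.
So this event has probability at least $1/2$ for every large $l$.
By Fatou's lemma, it occurs for infinitely many $l$ with probability at least $1/2$.
Stirling's formula then shows that
\begin{equation}
\label{eq:event}
\limsup_{n\to\infty}\pq{\frac{\abs{E_n(\mu')}}{\sqrt{n!}}}^{1/n}\geq\frac{e^{-3\delta}}{\sqrt{\log16}}
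\end{equation}
with probability at least $1/2$.

By Corollary \ref{cor:compact}, turning over finitely many coins changes $E_n(\mu')$ by only $O(C^nn^{n/3})$.
Thus (\ref{eq:event}) is a tail event, and it has probability $1$ by Kolmogorov's zero-one law.
Letting $\delta\to0$ along a sequence proves the inequality in the theorem.
For the last statement, take $\mu_{k,l}=\lfloor\abs{\rho_k\rho_l}^2/\log4\rfloor$ and apply Theorem \ref{thm:main} to $\mu'$.
\end{proof}

\section{Further Directions}
\subsection{Individual Cutoffs}
Theorem \ref{thm:optimal} does not rule out an exceptional cutoff for which the contributions of different pairs $(0,l)$ cancel.
We expect that there is none, but we have not proved this.
\begin{conjecture}
Every cutoff $\mu$ satisfies
\[\limsup_{n\to\infty}\pq{\frac{\abs{E_n(\mu)}}{\sqrt{n!}}}^{1/n}\geq\frac1{\sqrt{\log16}}.\]
\end{conjecture}
The series in Theorem \ref{thm:exact} has no error, but for fixed $n$ its terms decay only polynomially in $k$ and $l$.
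It would be interesting to find natural terms with the same asymptotics and much faster decay.

\subsection{Congruences}
Poonen \cite{poonen} proved that the Fubini numbers are eventually periodic modulo prime powers, and Browning \cite[Section 5.2]{browning} conjectured the analogous statement for $q_n$.
It follows from (\ref{eq:pq}) and the integrality of $p_n$.
\begin{proposition}
If $\ell$ is prime and $n\geq m\geq1$, then $q_{n+\varphi(\ell^m)}\equiv q_n\pmod{\ell^m}$, where $\varphi$ is Euler's totient function.
\end{proposition}
\begin{proof}
By (\ref{eq:pq}), we have $\sum_nq_nu^n/n!=\sum_kp_k(1-e^{-u})^k$.
The coefficient of $u^n/n!$ in $(1-e^{-u})^k$ is
\[\sum_{j=0}^k(-1)^j\binom kj(-j)^n=(-1)^{n-k}k!\Stwo nk,\]
where $\Stwo nk$ is a Stirling number of the second kind.
This is divisible by $\ell^m$ when $k\geq\ell m$.
So modulo $\ell^m$, the sequence $q_n$ is a fixed integer combination of the sequences $(-j)^n$ with $0\leq j<\ell m$.
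Each of these satisfies the congruence, by Euler's theorem if $\ell\nmid j$, and because $n\geq m$ if $\ell\mid j$.
\end{proof}

\end{document}
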